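\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\begin{document}

\title[Finite sections of non-selfadjoint Schr\"odinger operators]{Spectral exactness of Hermite finite sections for non-selfadjoint Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the matrices obtained by truncating a Schr\"odinger operator with a complex polynomial potential in the Hermite basis. In any dimension, assuming accretivity up to a rotation but no sectoriality or ellipticity, we prove that they converge in the norm resolvent sense precisely when the potential has no direction of translation invariance. There is then no spectral pollution. For the imaginary cubic oscillator, we find the optimal range of validity of the method: the $N\times N$ matrix reproduces the spectrum with exponentially small errors up to the energy $2\zeta_*N$, where $\zeta_*\approx 0.287$ is an explicit constant. We also compute the limiting distribution of the spurious eigenvalues at this scale.
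\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some facts about complex Schr\"odinger operators and their finite sections}

Let $V$ be a complex-valued polynomial on $\rr^d$, and equip
$$P=-\Delta+V(x)$$
with the domain $\{u\in L^2(\rr^d): Pu\in L^2(\rr^d)\}$. A standard way of computing the spectrum of $P$ is to diagonalize a large square block of its matrix in the harmonic oscillator basis. Denote by $\varphi_\alpha$, $\alpha\in\nn^d$, the real normalized Hermite functions,
$$(-\Delta+|x|^2)\varphi_\alpha=(2|\alpha|+d)\varphi_\alpha,$$
and by $\Pi_N$ the orthogonal projection onto $\mathcal H_N=\operatorname{span}\{\varphi_\alpha:|\alpha|<N\}$. The block in question is the \emph{finite section}
$$P_N=\Pi_NP:\mathcal H_N\to\mathcal H_N.$$
We refer to \cite{BW} for large computations of this type. The method is called \emph{spectrally exact} if every eigenvalue of $P$ is a limit of eigenvalues of $P_N$, with the correct multiplicity, and if there are no other finite limit points. The occurrence of such other points is known as spectral pollution.

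Exactness is classical for sectorial operators with compact resolvent. This leaves out the basic example of $\mathcal{PT}$-symmetric quantum mechanics \cite{BB}, the imaginary cubic oscillator
\begin{equation}\label{cubic}
P=-\frac{d^2}{dx^2}+ix^3 .
\end{equation}
Its resolvent is compact, and its eigenvalues $E_0<E_1<\cdots$ are positive \cite{DDT,Sh1} and algebraically simple \cite{Tr}. They satisfy $E_k=C(k+\frac12)^{6/5}+o(k^{1/5})$ with $C>0$, see \cite{Si,Sh2}. In particular, there is $c>0$ such that
\begin{equation}\label{gap}
|E_j-E_k|\geq c\,|j-k|^{6/5},\qquad j,k\in\nn .
\end{equation}
The finite sections of (\ref{cubic}), on the other hand, have many non-real eigenvalues. P.~Amore and F.~M.~Fern\'andez \cite{AF} observed numerically that these do not converge, whereas some real ones do. The general theory of S.~B\"ogli, M.~Marletta and C.~Tretter \cite{BMT} confines pollution to the essential numerical range, but for (\ref{cubic}) this set is the whole closed right half-plane.

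Convergence has been proved for other schemes. Truncation to bounded domains of $\rr^d$ is treated by S.~B\"ogli, P.~Siegl and C.~Tretter \cite{BST}, and the diverging eigenvalues that it produces by I.~Semor\'adov\'a and P.~Siegl \cite{SS}. M.~J.~Colbrook and A.~C.~Hansen \cite{CH} avoid spurious eigenvalues by computing singular values of rectangular truncations. In this way, C.~Drysdale, M.~J.~Colbrook and M.~T.~M.~Woodley \cite{DCW} recently obtained verified eigenvalues of (\ref{cubic}). To our knowledge, the exactness of the square Hermite truncations has remained open, even for (\ref{cubic}). We prove it here for a general class of potentials, and for (\ref{cubic}) we determine which eigenvalues of $P_N$ can be trusted.

\subsection{Statement of the main results}

Our standing assumption is that
\begin{equation}\label{accr}
\exists\,\vartheta\in\Big(-\frac\pi2,\frac\pi2\Big),\qquad \inf_{x\in\rr^d}\Re\big(e^{i\vartheta}V(x)\big)>-\infty .
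\end{equation}
It holds for every purely imaginary polynomial.

\begin{theo}\label{th1}
Let $V$ be a polynomial satisfying {\rm(\ref{accr})} and
\begin{equation}\label{complete}
e\in\rr^d,\quad e\cdot\nabla V\equiv0\ \Longrightarrow\ e=0 .
\end{equation}
Then $P$ has compact resolvent. If $K$ is a compact set disjoint from $\sigma(P)$, then $K$ is disjoint from $\sigma(P_N)$ for large $N$, and
$$\sup_{z\in K}\big\|(P_N-z)^{-1}\Pi_N-(P-z)^{-1}\big\|\longrightarrow0,\qquad N\to+\infty .$$
In particular, the finite sections are spectrally exact. If {\rm(\ref{complete})} fails, this norm convergence holds at no point $z$.
\end{theo}

The spurious eigenvalues of (\ref{cubic}) must therefore escape to infinity. To say how they do so, we introduce the continuous functions of $\zeta\in\cc$,
$$\Lambda_+(\zeta)=\int_{-1}^1\Re(\zeta-t^2)^{1/3}dt,\qquad \Lambda_-(\zeta)=\int_{-1}^1\Re(t^2-\zeta)^{1/3}dt,\qquad \gamma=\Lambda_--\Lambda_+,$$
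where the principal branch is used. The identity $\cos\frac\theta3-\cos\frac{\pi-\theta}3=\sin\frac{\pi-2\theta}6$ gives
\begin{equation}\label{gamma}
\gamma(x+iy)=\int_{-1}^1\Im\big(|y|+i(t^2-x)\big)^{1/3}dt .
\end{equation}
Thus $\gamma$ is strictly decreasing in $x$, with $\partial_x\gamma<0$ when $y\neq0$. It is positive for $x\leq0$ and negative for $x\geq1$. The set
$$\Gamma=\{\zeta\in\cc:\gamma(\zeta)=0\}$$
is consequently a continuous graph over the imaginary axis, and $\Omega=\{\gamma>0\}$ is the region to its left. The curve $\Gamma$ crosses the real axis at the unique $\zeta_*\in(0,1)$ such that
$$\int_0^1\sqrt[3]{t^2-\zeta_*}\;dt=0,$$
the cube root being here the real one. Numerically, $\zeta_*\approx0.287$. We fix $r_0>0$ so small that the discs $B(E_k,r_0)$ are disjoint.

\begin{theo}\label{th2}
Let $P$ be the operator {\rm(\ref{cubic})}, let $K\subset\Omega$ be compact, and let $\eps>0$. For $N$ large enough, the following holds.
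\begin{enumerate}
\item[$(i)$] Every eigenvalue of $P_N$ in the dilated set $2NK$ belongs to a disc $B(E_k,r_0)$.
\item[$(ii)$] Every disc $B(E_k,r_0)$ which meets $2NK$ contains exactly one eigenvalue $E_k^N$ of $P_N$. It is real and algebraically simple, and
$$|E_k^N-E_k|\leq\exp\Big(-(2N)^{5/6}\Big[\gamma\Big(\frac{E_k}{2N}\Big)-\eps\Big]\Big).$$
\end{enumerate}
\end{theo}

\begin{theo}\label{th3}
For the operator {\rm(\ref{cubic})}, counting algebraic multiplicities, we have
$$(2N)^{-5/6}\sum_{z\in\sigma(P_N)}\delta_{z/2N}\ \longrightarrow\ \mu=\frac1{2\pi}\Delta_\zeta\max(\Lambda_+,\Lambda_-)$$
vaguely on $\cc$. The measure $\mu$ has no atoms and its support is $[0,1]\cup\Gamma$. On $\Gamma\setminus\rr$ it has the density $|\nabla\gamma|/2\pi$ with respect to arc length, while
\begin{align}
\mu([0,a])&=\frac{\sqrt3}{2\pi}\int_{-1}^1(a-t^2)_+^{1/3}dt,\qquad 0\leq a\leq\zeta_*,\label{mu1}\\
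\mu([a,1])&=\frac{\sqrt3}{2\pi}\int_{-1}^1(t^2-a)_+^{1/3}dt,\qquad \zeta_*\leq a\leq1.\label{mu2}
\end{align}
\end{theo}

Let us comment on these statements. Since $\gamma(0)=3/5$, each fixed eigenvalue is computed with an error at most $\exp(-(\frac35-o(1))(2N)^{5/6})$. Theorem~\ref{th3} shows that no larger connected open set can replace $\Omega$ in Theorem~\ref{th2}, because every point of $\partial\Omega=\Gamma$ is a limit of non-real rescaled eigenvalues. The threshold is also sharp along the real axis. Indeed, (\ref{mu1}) is the Weyl law for $P$, and the ratio of the density in (\ref{mu2}) to the Weyl density is
$$\int_1^{a^{-1/2}}(s^2-1)^{-2/3}ds\Big/\int_0^1(1-s^2)^{-2/3}ds,$$
which is strictly monotone in $a$. The two laws thus agree on no interval to the right of $\zeta_*$. About $0.29\,N^{5/6}$ eigenvalues lie below the threshold. The segments $[0,\zeta_*]$ and $[\zeta_*,1]$ have the same mass, so that closeness to the real axis, at this scale, does not distinguish true eigenvalues from spurious ones.

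The proof of Theorem~\ref{th1} rests on a partial ellipticity. The real part of $e^{i\vartheta}P$ bounds the frequency of an approximate eigenfunction. At bounded frequencies, $\Pi_N$ acts as a sharp cutoff to a ball, and inside this ball the size of the potential can be exploited cube by cube. For Theorems~\ref{th2} and~\ref{th3}, we show that the truncation acts on the Fourier side like three boundary conditions, which couple the two ends of an interval. Reducing a banded determinant to one of fixed order, and reading off the distribution of its zeros from the dominant characteristic roots, are ideas from the theory of Toeplitz matrices \cite{ScSp,Hi}.

\medskip

Theorem~\ref{th1} is proved in Section~\ref{compact}, and the remaining sections concern the operator (\ref{cubic}). Section~\ref{wkb} collects WKB estimates. In Section~\ref{det}, we reduce the characteristic polynomial of $P_N$ to a determinant of order three. We study it away from the real axis in Section~\ref{away}, where Theorem~\ref{th3} is proved, and near the real axis in Section~\ref{near}. Section~\ref{proof} contains the proof of Theorem~\ref{th2}.

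\bigskip

\noindent\textit{Example.} Theorem~\ref{th1} applies to $e^{i\alpha}x^m$ on $\rr$, for all $m\geq1$ and $0<\alpha<\pi$. It also applies to $ix_1^2x_2$ on $\rr^2$ and to $ix_1x_2x_3$ on $\rr^3$, although these potentials vanish with their gradients on unbounded sets. For $V=ix$ the spectrum of $P$ is empty, and so all the eigenvalues of $P_N$ leave every compact set.

\bigskip

We close the introduction with a semiclassical reformulation of the cubic case. The Fourier transform commutes with $\Pi_N$ and turns (\ref{cubic}) into
$$\widehat P=\partial_\xi^3+\xi^2 .$$
This operator has a real matrix, so that $\sigma(P_N)$ is invariant under conjugation. From Section~\ref{wkb} onwards, we set
$$n=N+1,\qquad R=\sqrt{2n},\qquad h=R^{-5/3},\qquad \xi=Rt,\qquad z=R^2\zeta .$$
The equation $\widehat Pf=zf$ then reads, for $F(t)=f(Rt)$,
\begin{equation}\label{ode}
h^3F'''+(t^2-\zeta)F=0 .
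\end{equation}
As $R^2/2N\to1$ and $\gamma$ is continuous, it suffices to prove Theorems~\ref{th2} and~\ref{th3} with $R^2$ in place of $2N$.

\section{Uniform compactness of the finite sections}\label{compact}

This section contains the proof of Theorem~\ref{th1}. Norms without a subscript are $L^2$ norms, and $r_N=\sqrt{2N+d}$. By (\ref{accr}), we can fix $z_0\in\cc$ such that
\begin{equation}\label{coer}
\Re e^{i\vartheta}\big((P-z_0)u,u\big)\geq\cos\vartheta\,\|\nabla u\|^2+\|u\|^2,\qquad u\in\mathcal S(\rr^d).
\end{equation}
The operators $\mathcal R_N=(P_N-z_0)^{-1}\Pi_N$ are then uniformly bounded from $L^2$ to $H^1$.

The operator $P-z_0$ is injective. Indeed, if $u\in L^2$ and $(P-z_0)u=0$, then $u$ is smooth. Apply (\ref{coer}) to $\chi u$, where $\chi=\chi_0(x/r)$ and $\chi_0\in C_0^\infty$ equals $1$ near the origin. The left hand side is at most $Cr^{-1}\|u\|(\|\nabla(\chi u)\|+\|u\|)$, and letting $r\to+\infty$ gives $u=0$.

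Suppose now that $N_j\to+\infty$ and $f_j\rightharpoonup f$ in $L^2$. Testing against Hermite functions, whose span is dense in $\mathcal S$, we see that any weak limit point $u$ of $\mathcal R_{N_j}f_j$ solves $(P-z_0)u=f$. Hence $\mathcal R=(P-z_0)^{-1}$ exists, and
\begin{equation}\label{weak}
\mathcal R_{N_j}f_j\rightharpoonup\mathcal Rf\quad\textrm{in }H^1(\rr^d).
\end{equation}
We must show that no mass is lost at infinity in (\ref{weak}). Two lemmas are needed. The first is classical, see \cite[Section~10.2]{Ho}.

\begin{lemma}\label{poly}
Under {\rm(\ref{complete})}, $\sum_\beta|\partial^\beta V(y)|\to+\infty$ as $|y|\to+\infty$.
\end{lemma}

\begin{proof}
Let $|y_k|\to+\infty$. The real linear forms which are bounded on $(y_k)$ form a space $\mathcal L$, whose common kernel $Z$ is not zero. We show by induction on the degree $m$ that a polynomial $Q$, bounded on $(y_k)$ with all its derivatives, is invariant under $Z$. If $m\geq1$ and $Q_m$ is the top homogeneous part of $Q$, then $\Re\partial^\beta Q_m$ and $\Im\partial^\beta Q_m$ belong to $\mathcal L$ for $|\beta|=m-1$. Hence $e\cdot\nabla Q_m=0$ for $e\in Z$, so that $Q_m$ is a polynomial in elements of $\mathcal L$. The induction hypothesis then applies to $Q-Q_m$.
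\end{proof}

\begin{lemma}\label{herm}
Let $0<\delta<1$, let $k>d$ be an integer, and let $N$ be large.
\begin{enumerate}
\item[$(i)$] If $\psi\in C_0^\infty$ is supported in $\{|x|\leq r_N-\delta\}$, then
$$\|(1-\Pi_N)\psi\|^2\leq C_{k,\delta}N^{d-k}\|\psi\|^2_{H^{2k}}.$$
\item[$(ii)$] If $u\in\mathcal H_N$, then
$$\|u\|^2_{L^2(|x|\geq r_N-2\delta)}\leq\big(3\delta+C_{k,\delta}N^{d-k}\big)\|u\|_{H^1}^2 .$$
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\lambda=2|\alpha|+d$. If $|\alpha|\geq N$, then $\lambda-|x|^2\geq\delta\sqrt\lambda$ on the support of $\psi$. The function $(\lambda-|x|^2)^{-1}$ and each of its derivatives are $\mathcal O_\delta(\lambda^{-1/2})$ there. Iterating the identity
$$(\psi,\varphi_\alpha)=\big(-\Delta[(\lambda-|x|^2)^{-1}\psi],\varphi_\alpha\big)$$
gives $|(\psi,\varphi_\alpha)|\leq C\lambda^{-k/2}\|\psi\|_{H^{2k}}$, and $(i)$ follows by summation.

If $|\alpha|<N$, then $\lambda<r_N^2$. For any real, bounded and Lipschitz $\chi$, an integration by parts shows that
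$$\int\chi^2(|x|^2-\lambda)\varphi_\alpha^2\,dx\leq\int|\nabla\chi|^2\varphi_\alpha^2\,dx .$$
Use this successively for $2k$ radial cutoffs, which rise from $0$ to $1$ on consecutive equal subintervals of $[r_N+\delta/2,r_N+\delta]$. Each step gains a factor $C_{k,\delta}/r_N$, whence $\|\varphi_\alpha\|^2_{L^2(|x|\geq r_N+\delta)}\leq C_{k,\delta}N^{-k}$. As $\dim\mathcal H_N=\mathcal O(N^d)$, this takes care of the region $|x|\geq r_N+\delta$. On the remaining shell, we integrate the trace inequality $\int_{|x|=r}|u|^2\leq2\|u\|\|\nabla u\|$.
\end{proof}

\begin{prop}\label{tight}
Under {\rm(\ref{accr})} and {\rm(\ref{complete})}, we have
$$\lim_{\rho\to+\infty}\ \limsup_{N\to+\infty}\ \sup_{\|f\|\leq1}\|\mathcal R_Nf\|_{L^2(|x|\geq\rho)}=0 .$$
\end{prop}

\begin{proof}
Let $u=\mathcal R_Nf$ with $\|f\|\leq1$, so that $\|u\|_{H^1}\leq C$. Tile $\rr^d$ by cubes of diameter $\delta<1$, and keep those cubes $Q$ which lie in $\{\rho-1\leq|x|\leq r_N-\delta\}$. They cover $\{\rho\leq|x|\leq r_N-2\delta\}$. Let $u_Q$ be the mean of $u$ over $Q$, and $m_Q=\sup_Q|V|$. Let $\chi_Q\in C_0^\infty(Q;[0,1])$ be obtained from one non-zero function by translation and dilation. Since all norms on polynomials of bounded degree are equivalent,
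$$\int\chi_Q|V|^2dx\geq c\,|Q|\,m_Q^2,\qquad \sup_Q|\partial^\beta V|\leq C_\delta m_Q,$$
with $c>0$ independent of $\delta$ and $Q$. By Lemma~\ref{poly}, we have $m_Q\geq M_\delta(\rho)$, where $M_\delta(\rho)\to+\infty$ as $\rho\to+\infty$. Consider the test function
$$\psi=\sum_Qu_Q\,m_Q^{-2}\chi_QV,\qquad\textrm{for which}\qquad \|\psi\|_{H^k}\leq\frac{C_{k,\delta}}{M_\delta(\rho)} .$$
The Poincar\'e inequality gives $\sum_Q\|u-u_Q\|_{L^2(Q)}^2\leq C\delta^2$, and therefore
\begin{equation}\label{lower}
\Re(Vu,\psi)\geq c\sum_Q|Q||u_Q|^2-C\delta\geq c\sum_Q\|u\|^2_{L^2(Q)}-C'\delta .
\end{equation}
On the other hand, the equation for $u$ implies that
$$\big((P-z_0)u,\psi\big)=(f,\Pi_N\psi)+\big((P-z_0)u,(1-\Pi_N)\psi\big).$$
The norm of $Pu$ is bounded by a fixed power of $N$. By Lemma~\ref{herm}$(i)$, the last term thus tends to zero as $N\to+\infty$, uniformly in $f$. It follows that $|(Vu,\psi)|\leq C\|\psi\|_{H^1}+o(1)$. Together with (\ref{lower}) and Lemma~\ref{herm}$(ii)$, this yields
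$$\|u\|^2_{L^2(|x|\geq\rho)}\leq C\delta+\frac{C_\delta}{M_\delta(\rho)}+o(1).$$
We let $N\to+\infty$, then $\rho\to+\infty$, and finally $\delta\to0$.
\end{proof}

We can now prove Theorem~\ref{th1}. By (\ref{weak}), Rellich's theorem and Proposition~\ref{tight}, we have $\mathcal R_{N_j}f_j\to\mathcal Rf$ in $L^2$ whenever $N_j\to+\infty$ and $f_j\rightharpoonup f$. In particular, $\mathcal R_N\to\mathcal R$ strongly. Given $f_j\rightharpoonup f$, we may then choose $N_j\to+\infty$ with $\|(\mathcal R_{N_j}-\mathcal R)f_j\|\to0$. This shows that $\mathcal Rf_j\to\mathcal Rf$, so that $\mathcal R$ is compact. Consequently $(\mathcal R_{N_j}-\mathcal R)f_j\to0$ for every sequence $N_j\to+\infty$ and every weakly convergent sequence $(f_j)$, which means that $\|\mathcal R_N-\mathcal R\|\to0$.

The formula
$$(P_N-z)^{-1}\Pi_N=\mathcal R_N\big(1-(z-z_0)\mathcal R_N\big)^{-1}$$
extends the convergence to $K$. The Riesz projections converge in norm, so that their ranks eventually agree, and this is spectral exactness. If (\ref{complete}) fails, the resolvent of $P$ commutes with a one-parameter group of translations. It is then not compact, and cannot be a norm limit of operators of finite rank.~$\Box$

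\section{Review of WKB tools}\label{wkb}

We gather here what is needed about (\ref{ode}). The methods are classical \cite{Fe,Ea}, but we need uniformity and holomorphy in $\zeta$, which always stays in a bounded set. With a solution $F$ we associate $Y_F=(F,hF',h^2F'')^t$. Then
$$hY_F'=AY_F,\qquad A(t,\zeta)=\begin{pmatrix}0&1&0\\0&0&1\\ \zeta-t^2&0&0\end{pmatrix}.$$
The eigenvalues of $A$ are the roots of $\lambda^3=\zeta-t^2$. When $\lambda\neq0$, an eigenvector is $v(\lambda)=(\lambda^{-1},1,\lambda)^t$. The Wronskian $\det(Y_{F_1},Y_{F_2},Y_{F_3})$ does not depend on $t$.

\begin{lemma}\label{growth}
The solutions are entire, and for $a\in[-1,1]$ and $t\in\cc$,
\begin{equation}\label{global}
|Y_F(t)|\leq C\exp\big(C(1+|t|)^{2/3}|t-a|/h\big)\,|Y_F(a)| .
\end{equation}
For $-1\leq a\leq b\leq1$, we have uniformly as $h\to0$,
\begin{align}
|Y_F(b)|&\leq\exp\Big(\frac1h\Big[\int_a^b\Re(\zeta-t^2)^{1/3}dt+o(1)\Big]\Big)|Y_F(a)|,\label{fwd}\\
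|Y_F(a)|&\leq\exp\Big(\frac1h\Big[\int_a^b\Re(t^2-\zeta)^{1/3}dt+o(1)\Big]\Big)|Y_F(b)|.\label{bwd}
\end{align}
\end{lemma}

\begin{proof}
For (\ref{global}), put $w=(1+|t|)^{2/3}$, conjugate $A$ by the constant matrix $\operatorname{diag}(1,w,w^2)$, and apply Gronwall's lemma on the segment $[a,t]$.

The largest real part of an eigenvalue of $A$ is $\Re(\zeta-t^2)^{1/3}$. Given $\eta>0$ and a point $(t,\zeta)$, there is a Hermitian norm for which $\Re A<\Re(\zeta-t^2)^{1/3}+\eta$ near that point. By compactness, $[a,b]$ splits into a bounded number of intervals, on each of which one of finitely many such norms can be used. This gives (\ref{fwd}) with $\eta$ in place of $o(1)$, up to a factor $C_\eta$. The same argument applied to $-A$ gives (\ref{bwd}).
\end{proof}

\begin{lemma}\label{WKB}
Let $I\subset\rr$ be a compact interval, let $a\in I$, and suppose that $t^2\neq\zeta_0$ on $I$. Let $\lambda_1,\lambda_2,\lambda_3$ be the holomorphic branches of the eigenvalues near $I\times\{\zeta_0\}$. For small $h$, there are solutions $F_1,F_2,F_3$, holomorphic in $\zeta$, such that
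\begin{equation}\label{pure}
Y_{F_j}(t)=\exp\Big(\frac1h\int_a^t\lambda_j(s,\zeta)\,ds\Big)\big(v(\lambda_j(t,\zeta))+\mathcal O(h)\big)
\end{equation}
uniformly in a fixed complex neighborhood of $I\times\{\zeta_0\}$.
\end{lemma}

\begin{proof}
We enlarge $I$ slightly. Let $S$ be the matrix with columns $v(\lambda_j)$. The left eigenvector $(\lambda^2,\lambda,1)$ annihilates $v'(\lambda)$, so that $S^{-1}\partial_tS$ has zero diagonal. For a suitable holomorphic matrix $S_1$, the substitution $Y=S(1+hS_1)Z$ therefore leads to
$$Z'=\big(h^{-1}\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)+hB\big)Z,$$
with $B$ holomorphic and uniformly bounded. Put $\phi_j=\int_a^t\lambda_j$ and $\phi_{kj}=\phi_k-\phi_j$. Then $Z=e^{\phi_j/h}\eta$ is a solution provided that
$$\eta_k(t)=\delta_{jk}+h\int_{t_{kj}}^te^{(\phi_{kj}(t)-\phi_{kj}(s))/h}(B\eta)_k(s)\,ds,\qquad 1\leq k\leq3 .$$
Suppose that every $t$ in the domain can be reached from $t_{kj}$ by a path of bounded length, along which $\Re\phi_{kj}$ does not increase. The integral operator then has norm $\mathcal O(h)$ on bounded holomorphic functions, and (\ref{pure}) follows. For $k=j$, the choice of $t_{kj}$ is immaterial.

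If $\zeta_0\notin\rr$, then $\lambda_j^3\notin\rr$ on $I$, so that the numbers $\Re\lambda_j$ are distinct there. We take a thin rhombus with diagonal $I$, straight paths, and for $t_{kj}$ the appropriate endpoint of $I$.

If $\zeta_0\in\rr$, we write $\lambda_j=c_jq$, where the $c_j$ are constants and $q(\cdot,\zeta_0)>0$ on $I$. We use $w=\int_a^tq(s,\zeta)\,ds$ as a coordinate, and let it vary in a fixed thin rectangle around the image of $I$ at $\zeta=\zeta_0$. The function $\phi_{kj}=(c_k-c_j)w$ is now linear. We take straight paths in the $w$-plane, starting from a vertex where its real part is maximal.
\end{proof}

We also need a function whose zeros are the eigenvalues of $P$. For fixed $h$, Levinson's theorem \cite{Ea} gives a basis of solutions which behave, together with their derivatives, like
$$|t|^{-2/3}\exp\Big(\pm\frac{3c}{5h}|t|^{5/3}\Big),\qquad c^3=-1,$$
as $t\to\pm\infty$. The solutions decaying at $-\infty$ thus form a plane, and those decaying at $+\infty$ form a line. This line is spanned by a solution $F_0$, given by a Volterra equation from $+\infty$. It is holomorphic in $\zeta$, and its decay is locally uniform in $\zeta$.

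Let $J$ be the $3\times3$ matrix with ones on the antidiagonal and zeros elsewhere. Since $JA$ is symmetric and even in $t$, the expression
$$[F,G]=Y_F(t)^tJ\,Y_G(-t)$$
is independent of $t$. It defines a non-degenerate bilinear form on solutions.

\begin{lemma}\label{evans}
The zeros of $\zeta\mapsto[F_0,F_0]$ are the numbers $E_k/R^2$, and they are simple.
\end{lemma}

\begin{proof}
Letting $t\to-\infty$, we see that $[F,F_0]=0$ when $F$ decays at $-\infty$. The converse follows by counting dimensions. Hence $[F_0,F_0]=0$ exactly when $F_0$ is an eigenfunction. At such a point, we integrate
$$h\frac d{dt}\Big(\partial_\zeta Y_{F_0}(t)^tJ\,Y_{F_0}(-t)\Big)=F_0(t)F_0(-t)$$
over $t\geq0$, and get $h\,\partial_\zeta[F_0,F_0]=-\int_\rr F_0(t)F_0(-t)\,dt$. The function $F_0(-t)$ spans the kernel of the transposed operator. The integral is therefore non-zero, by the algebraic simplicity of $E_k$.
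\end{proof}

\section{Reduction to a determinant of order three}\label{det}

In this section, we express the truncation through three linear conditions on the solutions of (\ref{ode}), and we evaluate these conditions on WKB solutions.

Let $p_{jk}=(\widehat P\varphi_k,\varphi_j)$. We have $p_{jk}=0$ for $|j-k|>3$, and $p_{j,j+3}\neq0$. By (\ref{global}), a solution of $\widehat Pf=zf$ is entire of order at most $5/3<2$. The integrals $c_k(f)=\int_\rr f\varphi_k\,d\xi$ thus converge, and an integration by parts gives
$$\sum_kp_{jk}c_k(f)=zc_j(f),\qquad j\geq0 .$$
If $c_0(f)=c_1(f)=c_2(f)=0$, then all the $c_k(f)$ vanish. The Fourier transform of $fe^{-\xi^2/2}$ is entire and then vanishes to infinite order at $0$, so that $f=0$. Hence there is a basis of solutions $f_0,f_1,f_2$, entire in $z$, with $c_i(f_j)=\delta_{ij}$ for $0\leq i,j\leq2$.

Consider the $N\times(N+3)$ matrix $(p_{jk}-z\delta_{jk})$, and append to it the last three rows of the identity. The resulting square matrix has determinant $\det(P_N-z)$. Multiply it on the right by the unit lower triangular matrix whose first three columns are the vectors $(c_k(f_j))_{0\leq k\leq N+2}$, the other columns being those of the identity. In the product, the first $N$ rows vanish on the first three columns, and on the other columns they form a triangular matrix with diagonal $p_{j,j+3}$. Therefore
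\begin{equation}\label{caso}
\det(P_N-z)=\pm\Big(\prod_{j<N}p_{j,j+3}\Big)\det\big(c_{N+i}(f_j)\big)_{0\leq i,j\leq2}.
\end{equation}

We next rewrite $c_n(f)$, where $n=N+1$. By the generating function of the Hermite polynomials, $\varphi_n(\xi)$ is a constant multiple of
$$e^{-\xi^2/2}\oint e^{2\xi w-w^2}w^{-n-1}dw .$$
Put $w=\frac12Re^{i\theta}$ and $\xi=Rt$, and shift the contour in $t$ to $t=e^{i\theta}+y$, $y\in\rr$. We find that $c_n(f)$ equals $\ell_+(F)+\ell_-(F)$, up to a non-zero factor depending only on $N$. Here
$$\ell_\pm(F)=(\pm1)^n\frac{R^2}{2\pi}\int_{-\pi/2}^{\pi/2}\!\int_\rr F\big(\pm(e^{i\theta}+y)\big)\,e^{-R^2\Psi(y,\theta)}\,dy\,d\theta,$$
$$\Psi(y,\theta)=\frac{y^2}2+\frac{1-e^{2i\theta}}4+\frac{i\theta}2 .$$
Notice that
\begin{equation}\label{Psi}
\Re\Psi=\tfrac12(y^2+\sin^2\theta),\qquad \Psi(y,\theta)=\tfrac12(y^2+\theta^2)+\mathcal O(\theta^3).
\end{equation}
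We define vectors in $\cc^3$ by
$$m_\pm(F)=\big(\ell_\pm(F),\ \ell_\pm(tF),\ \ell_\pm(hF')\big)^t,\qquad m=m_++m_- .$$
The functions $\varphi_{n-1},\varphi_n,\varphi_{n+1}$ span the same space as $\varphi_n,\xi\varphi_n,\varphi_n'$. Thus $m(F)$ is the image of $(c_N(f),c_{N+1}(f),c_{N+2}(f))^t$ under an invertible matrix depending only on $N$. In view of (\ref{caso}), we have proved the following.

\begin{prop}\label{propdet}
The function
$$\mathcal D_N(\zeta)=\frac{\det\big(m(F_1),m(F_2),m(F_3)\big)}{\det(Y_{F_1},Y_{F_2},Y_{F_3})},$$
which does not depend on the basis $F_1,F_2,F_3$ of solutions of {\rm(\ref{ode})}, is entire. Its zeros are the eigenvalues of $R^{-2}P_N$, with their algebraic multiplicities.
\end{prop}

The large parameter $R^2$ in $\ell_\pm$ dominates $1/h=R^{5/3}$. For this reason $m_\pm$ behaves like a boundary operator at $t=\pm1$.

\begin{lemma}\label{edge}
Fix a sign. Let $F$ be one of the solutions in Lemma~{\rm\ref{WKB}}, associated with the branch $\lambda$, and suppose that $\pm1\in I$. Then, uniformly for $\zeta$ near $\zeta_0$,
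$$m_\pm(F)=\kappa\,F(\pm1)\Big[\big(1,\pm1,\lambda(\pm1,\zeta)\big)^t+o(1)\Big],$$
where the scalar $\kappa$, which depends on $F$ and on the sign, satisfies $\log|\kappa|=\mathcal O(R^{4/3})=o(1/h)$.
\end{lemma}

\begin{proof}
Normalize $F$ by $F(\pm1)=1$. In a fixed disc around $\pm1$, we have $F=e^{\phi/h}$, where $\phi$ is holomorphic and uniformly bounded, $\phi(\pm1)=0$, and $\phi'=\lambda+\mathcal O(h)$. Put $p=(y,\theta)$ and $\eta=1/(hR^2)=R^{-1/3}$. By (\ref{global}) and (\ref{Psi}), the complement of a small fixed square centered at $p=0$ contributes $\mathcal O(e^{-cR^2})$ to $m_\pm(F)$. On the square, the integrand is
$$\big(1,t,\phi'(t)\big)^te^{-R^2\Phi(p)},\qquad \Phi(p)=\Psi(p)-\eta\phi(t),\qquad t=\pm(e^{i\theta}+y).$$
The function $\Phi$ is holomorphic in a fixed complex neighborhood of $0$, with Hessian $\mathrm{Id}+\mathcal O(|p|+\eta)$. It has a critical point $p_*=\mathcal O(\eta)$, and $\Phi(p_*)=\mathcal O(\eta^2)$.

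We translate the square by $p_*$. As $\Re\Phi\geq c>0$ near its boundary, Cauchy's theorem shows that the error is again $\mathcal O(e^{-cR^2})$. On the translated square, write $p=p_*+u/R$ with $u\in\rr^2$. Then $R^2(\Phi(p)-\Phi(p_*))$ has real part at least $|u|^2/4$, and tends to $|u|^2/2$ locally uniformly. The lemma follows by dominated convergence, with $\kappa=(\pm1)^ne^{-R^2\Phi(p_*)}$.
\end{proof}

\section{Asymptotics away from the real axis}\label{away}

For non-real $\zeta$ there is no turning point on $[-1,1]$, and a single WKB basis serves at both ends. We write $U=\max(\Lambda_+,\Lambda_-)$.

\begin{prop}\label{offaxis}
We have $h\log|\mathcal D_N|\to U$ locally uniformly in $\cc\setminus(\rr\cup\Gamma)$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{WKB} with $I=[-1,1]$ and $a=-1$, and order the roots so that $\Re\lambda_1>\Re\lambda_2>\Re\lambda_3$. They are even in $t$ and their sum is zero. The integrals of their real parts over $I$ are therefore $\Lambda_+>0$, $\gamma$ and $-\Lambda_-<0$. The moduli of the Wronskian and of the $F_j(-1)$ are bounded above and below.

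Put $e_j^\pm=(1,\pm1,\lambda_j(1,\zeta))^t$. By Lemma~\ref{edge}, the term $m_+$ dominates exponentially in $m(F_1)$, and $m_-$ dominates in $m(F_3)$. In $m(F_2)$, the dominant term is $m_\pm$ when $\pm\gamma>0$. Thus
$$|\mathcal D_N|=\exp\Big(\frac{\Lambda_++\max(\gamma,0)+o(1)}h\Big)\,\big|\det(e_1^+,e_2^\pm,e_3^-)+o(1)\big|.$$
The last determinant has modulus $2|\lambda_1-\lambda_2|$ or $2|\lambda_2-\lambda_3|$, evaluated at $t=1$, and so does not vanish. Finally, $\Lambda_++\max(\gamma,0)=U$.
\end{proof}

Let us deduce Theorem~\ref{th3}. Using the basis with $(Y_{F_1},Y_{F_2},Y_{F_3})(0)=\mathrm{Id}$, we see from (\ref{global}) and (\ref{Psi}) that the subharmonic functions $h\log|\mathcal D_N|$ are locally uniformly bounded above. They converge to $U$ almost everywhere. By the compactness theorem for subharmonic functions \cite[Theorem~4.1.9]{Ho}, they converge to $U$ in $L^1_{\rm loc}(\cc)$. Taking Laplacians and using Proposition~\ref{propdet}, we obtain the convergence of the counting measures to $\mu$.

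Since $U$ is continuous, $\mu$ has no atoms. The function $\Re(-w)^{1/3}$ is harmonic off $[0,+\infty)$, and its normal derivative jumps by $x^{-2/3}/\sqrt3$ at $x>0$. Its Laplacian therefore gives the mass $\sqrt3\,x^{1/3}$ to $[0,x]$. We have $U=\Lambda_-$ in $\Omega$, and $U=\Lambda_+$ in $\cc\setminus\overline\Omega$. Integrating in $t$, we find that off $\Gamma$ the measure $\mu$ is carried by $[0,1]$, and is given there by (\ref{mu1}) and (\ref{mu2}). Near a non-real point of $\Gamma$, we have $U=\Lambda_++\max(\gamma,0)$, where $\Lambda_+$ and $\gamma$ are harmonic and $\nabla\gamma\neq0$. This gives the density $|\nabla\gamma|/2\pi$ and proves Theorem~\ref{th3}.~$\Box$

\section{Local estimates near the real axis}\label{near}

We now compare $\mathcal D_N$ with the function of Lemma~\ref{evans}, near a point $\zeta_0\in[0,\zeta_*)$. The turning points will be crossed using only the upper bounds of Lemma~\ref{growth}. Put
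$$\Lambda=\Lambda_-(\zeta_0),\qquad\gamma_0=\gamma(\zeta_0)>0,\qquad q(t,\zeta)=(t^2-\zeta)^{1/3}.$$
Notice that $\Lambda-\gamma_0=\Lambda_+(\zeta_0)\geq0$. By (\ref{gamma}), $\gamma_0\leq\int_{\sqrt{\zeta_0}}^1q(t,\zeta_0)\,dt$. We can therefore fix $t_0\in(\sqrt{\zeta_0},1)$ such that
$$s_0=\int_{t_0}^1q(t,\zeta_0)\,dt\geq\frac23\gamma_0 .$$
Let $F_j^+$ and $F_j^-$ be the bases given by Lemma~\ref{WKB} on $[t_0,1]$ and $[-1,-t_0]$, with base points $1$ and $-1$, and with
$$\lambda_1=e^{i\pi/3}q,\qquad\lambda_2=e^{-i\pi/3}q,\qquad\lambda_3=-q .$$
We define the holomorphic matrix $\tau=(\tau_{jk})$ by $F_k^+=\sum_j\tau_{jk}F_j^-$. Comparing Wronskians gives $\det\tau=1+\mathcal O(h)$.

Let $0<\eps<\gamma_0/2$. The estimates below hold for $|\zeta-\zeta_0|\leq3\rho$, where $\rho$ is small enough depending on $\eps$, and $N$ is then large enough.

At $\zeta=\zeta_0$, the vector $Y_{F_k^+}(t_0)$ has size $e^{s_0/h}$ if $k=3$, and $e^{-s_0/2h}$ if $k=1,2$. Likewise, the coefficient of $F_j^-$ in a solution $F$ is at most $C|Y_F(-t_0)|$ times $e^{s_0/h}$ if $j=3$, and times $e^{-s_0/2h}$ if $j=1,2$. The exponents in these bounds depend continuously on $\zeta$. Using (\ref{bwd}) on $[-t_0,t_0]$, we get
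\begin{equation}\label{tau}
|\tau_{33}|\leq e^{(\Lambda+\eps/2)/h},\qquad |\tau_{jk}|\leq e^{(\Lambda-\gamma_0+\eps/2)/h}\quad\textrm{for }(j,k)\neq(3,3).
\end{equation}
By (\ref{fwd}) on $[-1,1]$, the entries of $(\det\tau)\tau^{-1}$ also satisfy the second bound in (\ref{tau}). Up to sign, these are the $2\times2$ minors of $\tau$.

Let $M_\pm$ be the matrix with columns $m_\pm(F_j^\pm)$. The matrix with columns $m(F_k^+)$ is then $M_++M_-\tau$. By the Cauchy--Binet formula, its determinant is a linear combination of the minors of $\tau$ of orders $0$ to $3$. The coefficients are, up to sign, the $3\times3$ minors of $(M_+\ M_-)$, which are bounded by $e^{o(1/h)}$ according to Lemma~\ref{edge}. The coefficient of $\tau_{33}$ is
$$\beta=\det\big(m_+(F_1^+),m_+(F_2^+),m_-(F_3^-)\big).$$
Since $\lambda_1\neq\lambda_2$, the same lemma gives $\log|\beta|=o(1/h)$. Hence
\begin{equation}\label{GN}
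G_N:=\beta^{-1}\det(M_++M_-\tau)=\tau_{33}+\mathcal O\big(e^{(\Lambda-\gamma_0+3\eps/4)/h}\big).
\end{equation}
The quotient $G_N/\mathcal D_N$ is holomorphic, and $h\log|G_N/\mathcal D_N|\to0$ uniformly.

We turn to the decaying solution $F_0=\sum_ka_kF_k^+$. The Hermitian form
$$\mathcal Q(Y)=2\Re(Y_3\overline{Y_1})-|Y_2|^2,\qquad Y=(Y_1,Y_2,Y_3)^t,$$
satisfies $h\frac d{dt}\mathcal Q(Y_{F_0})=2\Re(\zeta-t^2)|F_0|^2\leq0$ for $t\geq1$. It follows that $\mathcal Q(Y_{F_0}(1))\geq0$. At $\zeta=\zeta_0$, the Gram matrix of $\mathcal Q$ on $v(\lambda_1),v(\lambda_2)$ has diagonal entries $-2$ and off-diagonal entries of modulus one, so that it is negative definite. By continuity and (\ref{pure}), $|a_1|+|a_2|\leq C|a_3|$. In particular $a_3\neq0$, and we normalize $F_0$ so that $a_3=1$.

Evaluating the bilinear form at $t=-1$, we obtain
$$[F_j^-,F_k^+]=\frac{\lambda_j^2+\lambda_j\lambda_k+\lambda_k^2}{\lambda_j\lambda_k}+\mathcal O(h)=3\delta_{jk}+\mathcal O(h).$$
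The holomorphic functions $b_j=[F_j^-,F_0]$ are thus bounded, and $b_3=3+\mathcal O(h)$. Since $[F_0,F_0]=\sum_{j,k}b_j\tau_{jk}a_k$, we deduce from (\ref{tau}) that
\begin{equation}\label{G}
G:=b_3^{-1}[F_0,F_0]=\tau_{33}+\mathcal O\big(e^{(\Lambda-\gamma_0+\eps/2)/h}\big).
\end{equation}
Finally, $\zeta_0+i\rho$ belongs to $\Omega\setminus\rr$. Proposition~\ref{offaxis} and the continuity of $\Lambda_-$ give $|G_N(\zeta_0+i\rho)|\geq e^{(\Lambda-\eps/2)/h}$. Combining this with (\ref{tau}), (\ref{GN}), (\ref{G}) and the inequality $\gamma_0>2\eps$, we arrive at the following statement.

\begin{prop}\label{compare}
Let $\zeta_0\in[0,\zeta_*)$ and $0<\eps<\gamma_0/2$. For every small enough $\rho>0$, and then for all large $N$, the functions $G_N$ and $G$ are holomorphic near $\overline B(\zeta_0,3\rho)$. On this disc:
\begin{enumerate}
\item[$(i)$] the zeros of $G_N$ are the eigenvalues of $R^{-2}P_N$, with multiplicities;
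\item[$(ii)$] the zeros of $G$ are the numbers $E_k/R^2$, and they are simple;
\item[$(iii)$] $|G_N-G|\leq e^{(\Lambda-\gamma_0+\eps)/h}$;
\item[$(iv)$] $|G|\leq e^{(\Lambda+\eps)/h}$, and $|G(\zeta_0+i\rho)|\geq e^{(\Lambda-\eps)/h}$.
\end{enumerate}
\end{prop}

\section{Proof of Theorem~\ref{th2}}\label{proof}

It remains to bound $G$ from below and to apply Rouch\'e's theorem. We work in the setting of Proposition~\ref{compare}, and require also that $\rho^{5/6}\leq\eps$ and $6\rho\leq1$. The constants in this section do not depend on $\eps$, $\rho$ or $N$. We write $\Sigma=\{E_k/R^2:k\in\nn\}$.

Factor $G=\mathcal Bg$, where $\mathcal B$ is the finite Blaschke product of the disc $B(\zeta_0,3\rho)$ formed with the zeros of $G$. The function $g$ has no zeros in this disc, and it satisfies both inequalities in $(iv)$. Harnack's inequality, applied to $(\Lambda+\eps)/h-\log|g|$, gives
\begin{equation}\label{harnack}
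|g|\geq e^{(\Lambda-C\eps)/h}\quad\textrm{on }B(\zeta_0,2\rho).
\end{equation}

The factor of $\mathcal B$ associated with a zero $w$ has modulus at least $|\zeta-w|/6\rho$. Fix $\zeta$, and number the zeros $w_0,\dots,w_\nu$ by increasing distance from $\zeta$. Two of the points $w_0,\dots,w_k$ come from eigenvalues whose indices differ by at least $k$. Since $R^{-2}=h^{6/5}$, the separation (\ref{gap}) implies that
$$\frac{|\zeta-w_k|}{6\rho}\geq(\omega k)^{6/5},\qquad \omega=c\,h\rho^{-5/6},\qquad 1\leq k\leq\nu .$$
Now $\omega^\nu\nu!\geq e^{-1/\omega}$, by the series of the exponential, and $1/\omega\leq C\eps/h$. Together with (\ref{harnack}), this yields
$$|G(\zeta)|\geq\min\big(1,\dist(\zeta,\Sigma)\big)\,e^{(\Lambda-C_1\eps)/h},\qquad\zeta\in B(\zeta_0,2\rho).$$
The same bound holds if $G$ has no zeros. We take $\eps$ so small that $(C_1+2)\eps<\gamma_0$, and set
$$r=e^{-(\gamma_0-(C_1+2)\eps)/h}.$$
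By $(iii)$, we have $|G_N-G|<|G|$ at every point of $B(\zeta_0,2\rho)$ whose distance to $\Sigma$ is at least $r$. The function $G_N$ does not vanish at these points. For large $N$, the discs $B(E_k/R^2,r)$ are disjoint. By Rouch\'e's theorem, each of them whose closure lies in $B(\zeta_0,2\rho)$ contains exactly one zero of $G_N$, counted with multiplicity. This zero is real, because $\sigma(P_N)$ is invariant under conjugation.

For large $N$ we have $R^2r<r_0$, and any disc $R^{-2}B(E_k,r_0)$ meeting $B(\zeta_0,\rho)$ lies in $B(\zeta_0,2\rho)$. Since $\eps$ and $\rho$ can be taken arbitrarily small and $\gamma$ is continuous, both assertions of Theorem~\ref{th2} hold with $K$ replaced by $B(\zeta_0,\rho)$, with any prescribed loss in the exponent.

Every other point of $\Omega$ is either non-real or negative. It has a neighborhood whose closure avoids $[0,+\infty)$, and which contains no eigenvalue of $R^{-2}P_N$ for large $N$. In the first case this follows from Proposition~\ref{offaxis}, and in the second from $\Re(P_Nu,u)\geq0$. The compact set $K$ is covered by finitely many neighborhoods of these kinds, and the proof of Theorem~\ref{th2} is complete.~$\Box$

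\end{document}
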